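# Semantics and undecidability of proper displayability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proper display calculi obtain cut elimination and the subformula property from the shape of their structural rules. The logics they capture have been described by the shape of their axioms, which leaves open how to recognize such a logic from an arbitrary presentation. We give a semantic characterization for every signature of normal lattice expansions: a class of fully residuated algebras is axiomatized by analytic structural rules if and only if it is a variety closed under concept algebras of subcontexts. We show that the syntactic characterization by analytic inductive axioms fails if the axioms must belong to the language of the logic, already for unimodal logics. We then prove two undecidability theorems over intuitionistic logic. There is an undecidable intermediate logic with a proper display calculus, and it is undecidable whether finitely many inductive axioms define a properly displayable intermediate logic. On the positive side, finitely many analytic inductive axioms define a decidable intermediate logic whenever that logic has finite width.

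## 1 Introduction

Two questions drive the systematic study of analytic calculi: which logics have such a calculus, and what follows from having one. We address both for the proper display calculi of Belnap and Wansing [1, 19]. We first review the closest results.

In [6], Ciabattoni, Galatos and Terui show that a substructural axiom of level $\mathcal N_2$ is equivalent to analytic sequent rules exactly when it is preserved by MacNeille completions. In [15], Lauridsen characterizes semantically the intermediate logics with a structural hypersequent calculus. All of them have the finite model property, so the finitely axiomatized ones are decidable.

In [14], Kracht identifies the properly displayable tense logics with those axiomatized by primitive formulas, and shows that they can be undecidable. His characterization is extended by Ciabattoni and Ramanayake [7], and by Greco, Ma, Palmigiano, Tzimoulis and Zhao [13], who introduce the *analytic inductive* axioms. In [5], Chen, Greco, Palmigiano and Tzimoulis construct a cut-free derivation of each such axiom from its rules. In [12], cut elimination is proved semantically for arbitrary lattice expansions, and in [8] the format of the rules is enlarged so as to reach further inductive axioms.

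These results on display calculi concern the form of an axiomatization. An axiom which is not analytic may still be equivalent to analytic ones, and an analytic calculus need not give a decision procedure. The present paper proves the following.

1. **A semantic characterization.** In any signature, analytic structural rules axiomatize exactly the varieties closed under concept algebras of subcontexts (Theorem 3.4).
2. **A limit of the syntactic characterization.** Properly displayable logics are commonly described as those axiomatized by analytic inductive axioms [5, 13]. This is correct when the axioms may use the residuals of the connectives. It is false when they must belong to the language of the logic (Theorem 3.10).
3. **Undecidability over intuitionistic logic.** Some intermediate logic with finitely many analytic inductive axioms is undecidable (Theorem 5.3). Moreover, proper displayability is undecidable, even for intermediate logics given by inductive axioms (Theorem 5.5).

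We also prove decidability in finite width (Theorem 3.8), and show that intuitionistic logic is the only properly displayable intermediate logic with the disjunction property (Theorem 3.7).

Several ingredients come from earlier work. The preservation half of Theorem 3.4 is essentially the argument of [11, 12], and the converse uses linearization as in [6, 11]. Undecidable finitely axiomatized intermediate logics go back to Shehtman [18]. Coding counters on ladder-shaped frames, and refuting a property by means of one extra axiom, are methods of Chagrov and Zakharyaschev [2, 4], who also found an undecidable Sahlqvist logic above S4 [3]. The obstacle here is that analytic axioms can only assume tree-shaped configurations of points, and can only assert the existence of points with positive properties. Sections 4 and 5 show how to compute under both restrictions.

**Structure of the paper.** Section 2 collects preliminaries. Section 3 contains the semantic characterization, its first consequences, and the counterexamples. Section 4 develops the axioms used in Section 5, where the undecidability theorems are proved. Section 6 concludes.

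## 2 Preliminaries

We follow the setting of [5, Section 2].

### 2.1 LE-logics and their algebras

An *LE-language* $\mathcal L=\mathcal L(\mathcal F,\mathcal G)$ adds two families of connectives to the language of bounded lattices. Each coordinate of a connective is monotone or antitone, and we list the monotone arguments first. Each $f\in\mathcal F$ preserves finite joins in its monotone coordinates and turns finite meets into joins in its antitone ones. Each $g\in\mathcal G$ behaves dually. A *logic* is a set of sequents $\varphi\vdash\psi$ which is an axiomatic extension of the basic logic of these algebras.

The language $\mathcal L^*=\mathcal L(\mathcal F^*,\mathcal G^*)$ adds the residuals of all connectives in all coordinates. An *$\mathcal L^*$-algebra* is a bounded lattice with operations satisfying the residuation laws. These algebras form a variety.

### 2.2 Display calculi and analytic rules

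Precedent structures $\Pi$ and succedent structures $\Sigma$ are built from two disjoint sets of variables:
$$\Pi::=X\mid\hat\top\mid\hat f(\overline\Pi,\overline\Sigma),\qquad \Sigma::=Y\mid\check\bot\mid\check g(\overline\Sigma,\overline\Pi)\qquad(f\in\mathcal F^*,\ g\in\mathcal G^*).$$
A *structural sequent* $\Pi\vdash\Sigma$ is evaluated in an $\mathcal L^*$-algebra by reading each structural connective as its operation and $\vdash$ as $\le$.

**Definition 2.1.** An *analytic rule* has finitely many structural sequents as premises and one as conclusion, and each of its variables occurs exactly once in the conclusion. It is *valid* in an algebra if every assignment satisfying the premises satisfies the conclusion.

We also require every premise to contain a variable. This does not affect derivability: a variable-free premise is either derivable and can be deleted, or underivable, in which case the rule is never applied.

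We write $\mathrm D$ for the basic display calculus [5, Section 2.4].

**Definition 2.2.** A set $\mathcal R$ of analytic rules *displays* a logic $\mathsf L$ if the $\mathcal L$-sequents derivable in $\mathrm D+\mathcal R$ are exactly those of $\mathsf L$. A logic is *properly displayable* if some finite set displays it.

**Fact 2.3** ([1, 12, 13]). *The calculus $\mathrm D+\mathcal R$ has cut elimination and the subformula property. It derives exactly the $\mathcal L$-sequents valid in all $\mathcal L^*$-algebras validating $\mathcal R$.*

### 2.3 The distributive setting

Here $\wedge$ has a copy in $\mathcal F$ and $\vee$ has a copy in $\mathcal G$. Analytic rules, counted as part of $\mathrm D$, identify the copies with the lattice operations.

For intermediate logics, the $\mathcal L^*$-algebras are the bi-Heyting algebras, and Kripke frames are posets. The algebra of a poset $P$ is its lattice of upsets $\mathrm{Up}(P)$, with co-implication $a-b={\uparrow}(a\setminus b)$. We identify a formula $\varphi$ with $\top\vdash\varphi$.

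In an inequality $\varphi\vdash\psi$, give the root of $\varphi$ the sign $+$ and the root of $\psi$ the sign $-$, and change sign at antitone coordinates. The nodes $+f,-g$ are *Skeleton*, the nodes $+g,-f$ are *PIA*, and $\wedge,\vee$ may count as either. An inductive inequality [5, Section 2.3] is *analytic* if every branch, read from the root, consists of Skeleton nodes followed by PIA nodes.

We say that $\mathcal R$ displays $\mathsf L$ *faithfully* if it displays $\mathsf L$ and is valid on every Kripke frame of $\mathsf L$.

**Fact 2.4** ([13]; see also [5]). *In the distributive setting:*

1. *$\mathrm D+\mathcal R$ is complete for the Kripke frames validating $\mathcal R$.*
2. *Each analytic inductive inequality of $\mathcal L$ or $\mathcal L^*$ is canonical, and has the same frames as some finite set of analytic rules.*

*In particular, a logic with finitely many analytic inductive axioms is Kripke complete and is faithfully displayed by finitely many rules.*

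## 3 Semantic properties of analytic rules

### 3.1 Subcontexts and their concept algebras

**Lemma 3.1.** *Let $S$ be a structural sequent, evaluated in an $\mathcal L^*$-algebra.*

1. *If $S$ is true, it remains true when precedent variables are lowered and succedent variables are raised.*
2. *Suppose the value of each precedent variable is given as a join, and that of each succedent variable as a meet, possibly empty. Then $S$ is true iff it is true for every choice of one joinand or meetand at each variable occurrence.*

*Proof.* By residuation, any single occurrence can be displayed as $X\vdash\Sigma$ or $\Pi\vdash Y$. So, with all other occurrences fixed, its values making $S$ true form a principal downset or a principal upset, respectively. Both claims follow by treating one occurrence at a time. ∎

**Definition 3.2.** A *subcontext* of an $\mathcal L^*$-algebra $\mathbb A$ is a pair $(W,U)$ of subsets with $\top\in W$ and $\bot\in U$, such that
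$$f(\bar w,\bar u)\in W\quad\text{and}\quad g(\bar u,\bar w)\in U$$
for all $f\in\mathcal F^*$, $g\in\mathcal G^*$, $\bar w$ in $W$ and $\bar u$ in $U$.

Let $\mathbb C$ be the concept lattice of $(W,U,\le)$. It is a complete lattice with maps $\lambda:W\to\mathbb C$ and $\rho:U\to\mathbb C$ such that $\lambda[W]$ is join-dense, $\rho[U]$ is meet-dense, and $\lambda w\le\rho u$ iff $w\le u$. The *concept algebra* of $(W,U)$ is $\mathbb C$ with the operations
$$f(\bar c,\bar d)=\bigvee\{\lambda f(\bar w,\bar u):\lambda\bar w\le\bar c,\ \bar d\le\rho\bar u\},\qquad g(\bar d,\bar c)=\bigwedge\{\rho g(\bar u,\bar w):\lambda\bar w\le\bar c,\ \bar d\le\rho\bar u\}.$$

**Lemma 3.3.** *The concept algebra is an $\mathcal L^*$-algebra, and*
$$f(\lambda\bar w,\rho\bar u)=\lambda f(\bar w,\bar u),\qquad g(\rho\bar u,\lambda\bar w)=\rho g(\bar u,\bar w).$$
*Hence a structural sequent is true in $\mathbb C$ at $(\lambda\bar w,\rho\bar u)$ iff it is true in $\mathbb A$ at $(\bar w,\bar u)$.*

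*Proof.* By density, $f(\bar c,\bar d)\le e$ holds iff $f(\bar w,\bar u)\le u$ whenever $\lambda\bar w\le\bar c$, $\bar d\le\rho\bar u$ and $e\le\rho u$. By residuation in $\mathbb A$, each residuated form of $f(\bar c,\bar d)\le e$ unfolds to this same condition. This and its dual give the residuation laws.

For the first identity, $\ge$ holds by definition. For $\le$, let $\lambda\bar w'\le\lambda\bar w$, $\rho\bar u\le\rho\bar u'$ and $f(\bar w,\bar u)\le u\in U$. We need $f(\bar w',\bar u')\le u$. Displaying $w_i$ gives an inequality $w_i\le u^*$ with $u^*\in U$, so $w_i$ can be replaced by $w_i'$. Dually, $u_j$ can be replaced by $u_j'$. We replace the arguments one at a time.

The second identity is dual. The last claim follows by induction, since $\lambda\top$ and $\rho\bot$ are the bounds of $\mathbb C$. ∎

### 3.2 The characterization

**Theorem 3.4.** *A class of $\mathcal L^*$-algebras is axiomatized by analytic rules iff it is a variety containing the concept algebras of all subcontexts of its members.*

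*Proof.* ($\Rightarrow$) Fix an analytic rule. In each premise display one variable occurrence, as $X\vdash\Sigma$ or $\Pi\vdash Y$. Let $X'$ be the meet of $X$ with all the $\Sigma$ so associated with it, and let $Y'$ be the join of $Y$ with all the $\Pi$ so associated with it. By Lemma 3.1(1), the primed values always satisfy the premises. They equal the original values if those satisfy the premises. So the rule is equivalent to its primed conclusion, which is an inequality, and the class is a variety.

Now let the rule be valid in $\mathbb A$, and let $(\bar c,\bar d)$ satisfy its premises in the concept algebra of a subcontext. Take any $\bar w,\bar u$ with $\lambda\bar w\le\bar c$ and $\bar d\le\rho\bar u$. By Lemmas 3.1(1) and 3.3, the premises hold in $\mathbb A$ at $(\bar w,\bar u)$. So the conclusion holds there, and hence at $(\lambda\bar w,\rho\bar u)$. Each variable occurs only once in the conclusion. By density and Lemma 3.1(2), the conclusion therefore holds at $(\bar c,\bar d)$.

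($\Leftarrow$) Let $\mathcal V$ be a variety with the closure property. Let $\mathbb B$ validate all analytic rules valid in $\mathcal V$. We show $\mathbb B\in\mathcal V$.

Take variables $X_b,Y_b$ for $b\in\mathbb B$. Let $\Gamma$ be the set of structural sequents in these variables which are true in $\mathbb B$ under $X_b,Y_b\mapsto b$. Let $\mathbb A$ be the algebra of $\mathcal V$ presented by these generators and the relations $\Gamma$.

*Claim: every structural sequent $S$ true at the generators of $\mathbb A$ belongs to $\Gamma$.*

By compactness, some finite $\Gamma_0\subseteq\Gamma$ implies $S$ throughout $\mathcal V$. Obtain $S_0$ from $S$ by giving each variable occurrence its own fresh variable, and let $\sigma$ undo this renaming. Consider the rule with conclusion $S_0$ whose premises are all sequents $Q$ in the variables of $S_0$ with $\sigma Q\in\Gamma_0$. There are finitely many such $Q$. Omit the variable-free ones, which hold in $\mathcal V$ whenever the presentation forces no new variable-free sequent. We first treat this case.

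The rule is then analytic, and it is valid in $\mathcal V$. Indeed, given an assignment satisfying its premises, assign to $X_b$ the join of the values of the variables in $\sigma^{-1}(X_b)$, and to $Y_b$ the corresponding meet. By Lemma 3.1(2), all of $\Gamma_0$ holds. Hence $S$ holds, and by the same lemma so does $S_0$. The rule is therefore valid in $\mathbb B$. Assigning to each variable $Z$ the value of $\sigma Z$ gives $S\in\Gamma$.

To reduce to the case just treated, let $\mathbb F$ be the free algebra of $\mathcal V$ on no generators, and replace $\mathbb B$ at the outset by $\mathbb B\times\mathbb F$. This product still validates the rules, and $\mathbb B$ is a homomorphic image of it. Every variable-free sequent true in it holds in $\mathbb F$, hence throughout $\mathcal V$. This proves the claim.

Let $W$ and $U$ be the sets of values in $\mathbb A$ of the precedent and succedent structures. They form a subcontext, so its concept algebra $\mathbb C$ lies in $\mathcal V$. By the claim,
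$$\lambda\Pi\le\rho\Sigma\iff\Pi^{\mathbb B}\le\Sigma^{\mathbb B}.$$
By density, $\lambda\Pi$ depends only on $\Pi^{\mathbb B}$, and $\rho\Sigma$ only on $\Sigma^{\mathbb B}$.

We have $\lambda X_b\le\rho Y_b$. Conversely, $\lambda\Pi\le\rho Y_b$ and $\lambda X_b\le\rho\Sigma$ imply $\lambda\Pi\le\rho\Sigma$, so $\rho Y_b\le\lambda X_b$. Thus $b\mapsto\lambda X_b=\rho Y_b$ is an order embedding with join-dense and meet-dense image. It therefore preserves finite meets and joins, and by Lemma 3.3 it preserves the other operations. Hence $\mathbb B\in\mathcal V$. ∎

**Corollary 3.5.** *A finitely axiomatized logic is properly displayable iff it is the logic of a variety of $\mathcal L^*$-algebras closed under concept algebras of subcontexts. If its language is fully residuated, this means that its own variety is so closed.*

*Proof.* Combine Theorem 3.4 with Fact 2.3. Finitely many rules suffice to derive finitely many axioms. ∎

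### 3.3 First consequences for intermediate logics

A poset $Q$ is a *retract* of $P$ if there are monotone maps $i:Q\to P$ and $r:P\to Q$ with $ri=\mathrm{id}$.

**Lemma 3.6.** *An analytic rule valid on a poset is valid on its retracts.*

*Proof.* A bounded lattice homomorphism $h$ between bi-Heyting algebras satisfies $h(a\to b)\le ha\to hb$ and $ha-hb\le h(a-b)$. By simultaneous induction, $\Pi(h\bar a)\le h\Pi(\bar a)$ and $h\Sigma(\bar a)\le\Sigma(h\bar a)$. So $h$ preserves the truth of structural sequents. Transport the premises along $r^{-1}:\mathrm{Up}(Q)\to\mathrm{Up}(P)$, apply the rule, and transport the conclusion back along $i^{-1}$. ∎

**Theorem 3.7.** *Intuitionistic logic is the only intermediate logic with the disjunction property that is displayed by a set of analytic rules.*

*Proof.* Let $\mathcal R$ display such a logic $\mathsf L$, and fix $k\ge2$. Put $\varphi_0=\bot$ and $\varphi_{n+1}=\bigvee_{i\le k}(\chi_i\to\varphi_n)$, where $\chi_i=p_i\wedge\bigwedge_{j\ne i}\neg p_j$ uses variables not in $\varphi_n$. Each $\chi_i$ becomes $\top$ under a substitution for these variables. So the disjunction property gives $\varphi_n\notin\mathsf L$ by induction.

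By Fact 2.4, $\varphi_n$ fails on a poset $P$ validating $\mathcal R$. A refutation gives a monotone map $e$ from the full $k$-ary tree $T$ of height $n$ into $P$, under which distinct siblings have no common upper bound. Hence $\{v:e(v)\le x\}$ is a chain for each $x\in P$. Let $r(x)$ be its greatest element, or the root if it is empty.

The map $r$ is monotone. Also $re(v)=v$, since a child $v'$ with $e(v')\le e(v)$ would be mapped below the images of its siblings. By Lemma 3.6, $T$ validates $\mathsf L$. These trees characterize intuitionistic logic. ∎

In particular, the Kreisel–Putnam logic, Scott's logic and the Gabbay–de Jongh logics are not properly displayable.

**Theorem 3.8.** *An intermediate logic of finite width which is faithfully displayed by finitely many rules has the finite model property and is decidable.*

*Proof.* Let $\mathcal R$ faithfully display $\mathsf L$, and let $\varphi\notin\mathsf L$. By Fine's theorem [10], in its intuitionistic form [4, Section 10.4], $\varphi$ fails on a frame $P$ of $\mathsf L$ with no infinite antichain and no infinite ascending chain. So $P$ is dually well-quasi-ordered. Hence $\mathrm{Up}(P)$ has no infinite descending chain. Also, each upset is the union of its finitely many maximal nonempty down-directed upsets, which we call its *components*.

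The next step resembles Plotkin's closure under minimal upper bounds [17]. Let $\Phi_0$ consist of the components of $P$ and of the truth sets of the subformulas of $\varphi$. Obtain $\Phi_{n+1}$ by adding to $\Phi_n$ the components of all intersections of two of its members. Every member of $\Phi_{n+2}\setminus\Phi_{n+1}$ is properly contained in a member of $\Phi_{n+1}\setminus\Phi_n$. By König's lemma the sequence stabilizes. The unions of members of its limit form a finite bounded sublattice $W$ of $\mathrm{Up}(P)$.

If $a$ is a down-directed upset and $b$ is any upset, then $a-b$ is $\varnothing$ or $a$. So $(W,\mathrm{Up}(P))$ is a subcontext, and its concept lattice is $W$. By Theorem 3.4, $W$ validates $\mathcal R$. It contains the truth sets of all subformulas of $\varphi$, so it refutes $\varphi$. Enumerating derivations and finite algebras validating $\mathcal R$ decides $\mathsf L$. ∎

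### 3.4 Languages without residuals

In this subsection $\mathcal L$ is a classical modal language with $\Diamond_i,\Box_i$. The converse diamonds $\blacklozenge_i$ belong only to $\mathcal L^*$.

**Lemma 3.9.** *Let $h:N\to M$ be a relation-preserving map of Kripke frames, and let $G\subseteq N$ satisfy $h[G]=M$. Suppose that whenever $x\in G$ and $h(x)R_im$, some $y\in G$ has $xR_iy$ and $h(y)=m$. Then every analytic inductive $\mathcal L$-inequality valid on $N$ is valid on $M$.*

*Proof.* Pull a refuting valuation on $M$ back along $h$. Call a signed subformula *satisfied* if it is positive and true, or negative and false. The modal PIA nodes $+\Box_i,-\Diamond_i$ quantify universally. So, by induction, a PIA subformula satisfied at $h(x)$ is satisfied at $x$, for every $x\in N$. The modal Skeleton nodes $+\Diamond_i,-\Box_i$ quantify existentially, and their witnesses lift within $G$. So the same holds for all subformulas when $x\in G$. Hence the inequality fails on $N$. ∎

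**Theorem 3.10.** *There are properly displayable logics which are not axiomatized by any set of analytic inductive $\mathcal L$-inequalities. They include*

1. *a unimodal logic;*
2. *the logic of a three-point bimodal frame, which is moreover faithfully displayed.*

*Proof.* Call a point *live* if it has a successor, and *dead* otherwise. All the $\mathcal L^*$-inequalities used as axioms below have a Skeleton left side and a PIA right side, and are analytic inductive.

(1) Let $\mathsf L$ be displayed by the rules for
$$\blacklozenge p\wedge\blacklozenge q\wedge\Diamond\top\vdash\blacklozenge(p\wedge q),\qquad \blacklozenge p\wedge\Diamond\top\vdash\Diamond\blacklozenge p.$$
These say that a live point has at most one predecessor, and shares a successor with it. A successor shared by two distinct points is then dead. So $\mathsf L$ contains
$$p\wedge\Diamond(\neg p\wedge\Diamond\top)\vdash\Diamond\Box\bot.$$
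This sequent fails on the frame $M=\{r,m\}$ with relation $\{(r,m),(m,m)\}$.

Let $N$ have points $n,d_n$ for $n\in\mathbb N$, with edges from $n$ to $n+1$, from $n$ to $d_n$, and from $n+1$ to $d_n$. It validates $\mathsf L$. Map $0$ to $r$ and all other points to $m$, and take $G=\mathbb N$. By Lemma 3.9, $M$ validates every analytic inductive member of $\mathsf L$.

(2) Let $N=\{1,2,d\}$, with $jR_ii$ for $i,j\in\{1,2\}$, and with $1R_1d$ and $1R_2d$. Map $N$ to the point reflexive for both relations, and take $G=\{1,2\}$. That point validates every analytic inductive inequality valid on $N$. But it refutes $\Diamond_1\top\vdash\Diamond_1\Diamond_1\Box_1\bot$, which is valid on $N$.

It remains to display the logic of $N$. The points of $N$ are separated by variable-free formulas. By Jónsson's lemma, the frames of its logic are therefore those in which each live point generates a copy of $N$. Write $\Diamond\varphi$ for $\Diamond_1\varphi\vee\Diamond_2\varphi$, and $\mathit{live}$ for $\Diamond\top$. We claim that these frames are defined by the following, for $i=1,2$:

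- (a) $\mathit{live}\wedge\blacklozenge_1\top\wedge\blacklozenge_2\top\vdash\bot$;
- (b) $\mathit{live}\vdash\Diamond_i\mathit{live}$;
- (c) $\Diamond\Diamond_i(p\wedge\mathit{live})\wedge\Diamond_i(q\wedge\mathit{live})\vdash\Diamond_i(p\wedge q)$;
- (d) $p\wedge\mathit{live}\vdash\Diamond p$;
- (e) $p\wedge\mathit{live}\wedge\blacklozenge_1\top\vdash\Diamond_1\blacklozenge_2p$;
- (f) $\blacklozenge_i\blacklozenge_2\top\vdash\mathit{live}$;
- (g) $\bigwedge_{1\le j\le4}\Diamond p_j\vdash\bigvee_{j<k}\Diamond(p_j\wedge p_k)$.

In such a frame, (b)–(g) are checked inside a copy of $N$. For (a), a live point with an $R_1$-predecessor has a dead successor, whereas one with an $R_2$-predecessor has none.

Conversely, assume (a)–(g) and let $x$ be live. By (d), $x$ is its own successor. By (b) and (c), it has a unique live $R_i$-successor $x_i$, which is also the unique live $R_i$-successor of $x_1$ and of $x_2$. Thus $x\in\{x_1,x_2\}$, and $x_1\ne x_2$ by (a). By (f), $x_2$ has no dead successor. By (e), $x_1$ has a successor along both relations, which is dead by (a). By (g) it has no further successors. So $x$ generates a copy of $N$. Now apply Fact 2.4. ∎

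## 4 Analytic axioms for sorted posets

We return to the intuitionistic language.

### 4.1 Patterns and gaps

The following notion of gap is modelled on the retract theory of posets [9].

**Definition 4.1.** A *pattern* $\pi$ is a finite tree, with its root $o$ least, together with a finite set of pairs $(I,J)$ of sets of nodes, called *gaps*. Let $h$ be a monotone map from the tree to a poset. A point $y\ge h(o)$ *fills* $(I,J)$ if it is above every point of $h[I]$ and below every point of $h[J]$. The map $h$ is a *realization* of $\pi$ if no gap is filled.

Thus $(\{v\},\{w\})$ requires $h(v)\not\le h(w)$, and $(\{v,w\},\varnothing)$ requires that $h(v)$ and $h(w)$ have no common upper bound.

Take variables $p_v,q_v$ for each node, put $\tau_v=p_v\to(q_v\vee\bigvee_{w\text{ child of }v}\tau_w)$, and define
$$\mathrm{Ax}(\pi):\qquad\bigwedge_{(I,J)}\Big(\bigwedge_{v\in I}p_v\to\bigvee_{v\in J}q_v\Big)\ \vdash\ \tau_o.$$
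This inequality is analytic inductive. Its right side is Skeleton, with critical leaves $+p_v,-q_v$. Its left side is PIA, with non-critical leaves only. Its rule has one premise $X\,\hat\wedge\,\hat\bigwedge_{I}X_v\vdash\check\bigvee_{J}Y_v$ for each gap, and conclusion $X\vdash T_o$, where $T_o$ is the structural copy of $\tau_o$.

**Lemma 4.2.** *$\mathrm{Ax}(\pi)$ fails on a poset iff $\pi$ has a realization in it.*

*Proof.* Suppose a point forces the left side and refutes $\tau_o$. Starting above it, choose monotonically points $h(v)$ forcing $p_v$ and refuting $q_v$ and each $\tau_w$ with $w$ a child of $v$. A point filling a gap would refute the corresponding conjunct on the left.

Conversely, given a realization $h$, interpret $p_v$ as ${\uparrow}h(v)$ and $q_v$ as the complement of ${\downarrow}h(v)$. Each $h(v)$ refutes $\tau_v$, by induction from the leaves. Since no gap is filled, $h(o)$ forces the left side. ∎

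### 4.2 Eliminating sorts

Fix a finite nonempty poset $\mathsf S$ of *sorts*. A *sorted poset* is a poset with a distinguished subset for each sort, and $x:s$ denotes membership in it. It is *regular* if each point has exactly one sort and the resulting map to $\mathsf S$ is monotone.

**Definition 4.3.** A *tree clause* is a universally quantified implication of the following form. Its hypothesis gives one sort to each variable, and may contain atoms $x\le x'$ and $x\not\le x'$. The atoms $x\le x'$, read as "$x$ is the parent of $x'$", must form a forest. Its conclusion is $\bot$ or
$$\exists y\,\Big(y:s\ \ \&\ \bigwedge_{x\in I}x\le y\ \ \&\ \bigwedge_{x\in J}y\le x\Big).\tag{4.1}$$
We write $H\Rightarrow x\le x'$ for the clause $H,\,x\not\le x'\Rightarrow\bot$.

We turn tree clauses into patterns by coding the sort of a point as the set of maximal points above it.

Let $n=3|\mathsf S|+3$. The *comb* is the tree consisting of a chain $d_0<\dots<d_{n-1}$ and *teeth* $m_1,\dots,m_n$, where $m_i$ is a child of $d_i$ for $i<n$, and $m_n$ is a child of $d_{n-1}$. Give the teeth $m_1,\dots,m_{n-2}$ the names $\mu$ and $\mu_s,\nu_s^1,\nu_s^2$ ($s\in\mathsf S$), so that $m_1=\nu^1_{s_0}$ and $m_2=\nu^2_{s_0}$ for some $s_0$. Put
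$$E_s=\{\mu\}\cup\{\mu_t:t\ge s\},\qquad E_s^j=E_s\cup\{\nu_s^j\}\quad(j=1,2).$$

**The poset $P^\sharp$.** For a regular sorted poset $P$, let $P^\sharp$ be the disjoint union of $P$, the comb, points $\alpha_s^j$ for $s\in\mathsf S$ and $j=1,2$, and a point $\omega$. The last is needed only in Section 5.2. Besides the orders of $P$ and of the comb, the strict order has exactly these pairs:

- $d_0$ is below all other points;
- $\alpha_s^j$ is below the points of $P$ of sort $\ge s$ and the teeth in $E_s^j$;
- each point of $P$ of sort $s$ is below the teeth in $E_s$;
- $\omega$ is below $m_1$ and $m_2$.

Regularity makes this relation transitive. The maximal points are the teeth, and every point lies below one. The *type* of a point is the set of teeth above it. The points of type $E_s$ are exactly the points of $P$ of sort $s$, and $\alpha_s^j$ is the only point of type $E_s^j$.

**The patterns $\kappa$ and $\kappa_\theta$.** In a pattern containing the comb, to *declare a node $x$ of type $E$* is to add:

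- for each tooth $m\in E$, a child $x^m$ of $x$, with gaps $(\{x^m,m'\},\varnothing)$ for all teeth $m'\ne m$;
- for each tooth $m\notin E$, the gap $(\{x\},\{m\})$.

The pattern $\kappa$ consists of the comb with the gaps
$$(\{m_i,m_j\},\varnothing)\ \ (i\ne j),\qquad(\{d_1\},\{d_0\}),\qquad(\{d_{i+1}\},\{m_i\})\ \ (1\le i\le n-2),$$
and of children $\alpha_s^j$ of $d_0$, declared of type $E_s^j$.

For a tree clause $\theta$, the pattern $\kappa_\theta$ extends $\kappa$ as follows. Attach the forest of $\theta$ by making its roots children of $d_0$. Declare each variable of sort $s$ to be of type $E_s$. Add the gap $(\{x\},\{x'\})$ for each atom $x\not\le x'$. If the conclusion is (4.1), add the gap
$$\big(I\cup\{\alpha_s^1,\alpha_s^2\},\ J\cup E_s\big).\tag{4.2}$$

**The sorted poset $M_h$.** Let $h$ realize $\kappa$ in an arbitrary poset $M$. We make $M$ into a sorted poset $M_h$, not necessarily regular. A point $x$ has sort $s$ if:

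- $x\ge h(d_0)$, and $x\not\le h(m)$ for every tooth $m\notin E_s$;
- for every $m\in E_s$, some point above $x$ has no common upper bound with $h(m')$ for any tooth $m'\ne m$.

These are exactly the conditions imposed by declaring $x$ of type $E_s$.

**Lemma 4.4.** *If $\theta$ fails in $M_h$, then $h$ extends to a realization of $\kappa_\theta$. The converse holds when the conclusion of $\theta$ is $\bot$.*

*Proof.* Apart from the gap (4.2), an extension of $h$ is precisely a tuple satisfying the hypothesis of $\theta$ in $M_h$, together with witnesses for its sorts. So it suffices to show that a point $y$ filling (4.2) has sort $s$.

For $m\in E_s$ we have $y\le h(m)$, and $h(m)$ is the required witness. A tooth $m\notin E_s$ lies outside $E_s^j$ for some $j$. Then $h(\alpha_s^j)\not\le h(m)$, and so $y\not\le h(m)$. ∎

**Lemma 4.5.** *For regular $P$, the pattern $\kappa$ is realized in $P^\sharp$. Every such realization fixes all $d_i$, all $\alpha_s^j$ and $m_1,\dots,m_{n-2}$. It gives sort $s$ exactly to the points of $P$ of sort $s$.*

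*Proof.* Sending $x^m$ to $m$ and each other node to its namesake gives a realization.

Let $h$ be any realization. No two of the $n$ points $h(m_i)$ have a common upper bound, and there are $n$ teeth. So each lies below exactly one tooth, and these teeth are distinct. Hence $h(d_1)$ lies below all teeth, so it is $d_0$ or $d_1$. The gaps force $h(d_0)<\dots<h(d_{n-1})$. Thus $h(d_0)=d_0$ and $h(d_1)=d_1$.

For $i\ge1$, the point $h(d_i)$ is above $d_1$ and below at least two teeth, so it is among $d_1,\dots,d_{n-1}$. Since the chain is strict, $h(d_i)=d_i$. Each $h(m_i)$ is above $d_1$ and below only one tooth, so it is a tooth. For $i\le n-2$ it is above $d_i$ and not above $d_{i+1}$, so it is $m_i$.

Therefore $h$ permutes the teeth and fixes all those in the sets $E_s^j$. A point has no common upper bound with any tooth other than $m$ iff its type is $\{m\}$. Hence a declaration of type $E_s$ or $E_s^j$ can be met exactly at the points of that type. The remaining claims follow. ∎

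**Proposition 4.6.** *For regular $P$, a tree clause $\theta$ holds in $P$ iff $\mathrm{Ax}(\kappa_\theta)$ is valid on $P^\sharp$.*

*Proof.* If $\theta$ fails in $P$, Lemmas 4.5 and 4.4 give a realization of $\kappa_\theta$. Conversely, by Lemma 4.5, a realization of $\kappa_\theta$ sends the variables of $\theta$ to points of $P$ satisfying its hypothesis. A witness in $P$ for (4.1) would fill (4.2). So $\theta$ fails. Apply Lemma 4.2. ∎

## 5 Undecidability

### 5.1 An undecidable properly displayable intermediate logic

Fix a deterministic two-counter machine for which it is undecidable whether a given configuration $\gamma=(\ell,n_1,n_2)$ reaches the state $\ell_{\rm halt}$ [16]. We use the following format. There is one *instruction* $t=(\ell,z_1,z_2)$ for each state $\ell\ne\ell_{\rm halt}$ and each $z_1,z_2\in\{0,1\}$. It applies when $z_i=\min(n_i,1)$ for $i=1,2$. It moves to a state $\ell'$ and adds $\delta_i\in\{-1,0,1\}$ to counter $i$, where $\delta_i\ge0$ if $z_i=0$. By recording the parity of time in the states, we may assume $\ell'\ne\ell$. We write $\gamma^+$ for the successor of $\gamma$.

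The sorts are the instructions, the states, and $\mathsf A_i,\mathsf Z_i$ for $i=1,2$. Their order is generated by $t<\ell<\mathsf A_i<\mathsf Z_i$, for all $t$, $\ell$ and $i$.

**The poset $P$.** It has the following points.

- *Ladder points* $a_j^i$, for $i=1,2$ and $j\in\mathbb N$. The point $a_0^i$ has sort $\mathsf Z_i$, and the others have sort $\mathsf A_i$. The points above $a_j^i$ are itself and the $a_k^i$ with $k\le j-2$.
- A point $c_\gamma$ of sort $\ell$, for each configuration $\gamma=(\ell,n_1,n_2)$ which never halts. The points strictly above it are those of ${\uparrow}a^1_{n_1+2}\cup{\uparrow}a^2_{n_2+2}$.
- A point $e_\gamma$ for each such $\gamma$, whose sort is the instruction applying to $\gamma$. The points strictly above it are those of ${\uparrow}c_\gamma\cup{\uparrow}c_{\gamma^+}$.

This sorted poset is regular. Two points of one ladder are incomparable iff their indices are consecutive.

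**The clauses.** For an instruction $t=(\ell,z_1,z_2)$, let $H_t$ consist of $c:\ell$ and, for $i=1,2$, the atoms
$$c\le u_i,\quad u_i\le w_i,\quad w_i\not\le u_i,\quad c\not\le v_i,\quad v_i\not\le w_i.$$
Here $u_i,v_i$ have sort $\mathsf A_i$. The variable $w_i$ has sort $\mathsf Z_i$ if $z_i=0$, and $\mathsf A_i$ otherwise. Let $H_t^+$ add
$$e:t,\quad c':\ell',\quad e\le c,\quad e\le c'.$$
The finite set $\Theta$ consists of the following clauses, for all $t$ and $i$.

- (T1) $c:\ell_{\rm halt}\Rightarrow\bot$.
- (T2) $H_t\Rightarrow\exists e\,(e:t,\ e\le c)$.
- (T3) $e:t\Rightarrow\exists c'\,(c':\ell',\ e\le c')$.

If $\delta_i=0$, let $b$ be $u_i$. If $\delta_i=-1$, let $b$ be $v_i$. In these two cases include:

- (T4) $H_t^+\Rightarrow c'\le b$.
- (T5) $H_t^+,\ x:\mathsf A_i,\ c'\le x\Rightarrow b\le x$.

If $\delta_i=1$, include:

- (T6) $H_t^+,\ x:\mathsf A_i,\ c'\le x,\ x\not\le v_i,\ v_i\not\le x\Rightarrow w_i\le x$.
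- (T7) $H_t^+\Rightarrow\exists y\,(y:\mathsf A_i,\ c'\le y,\ y\le v_i,\ y\le w_i)$.

In each hypothesis the positive atoms form a forest, so these are tree clauses.

**Lemma 5.1.** *$P$ satisfies $\Theta$.*

*Proof.* Clauses (T1) and (T3) hold by construction. Suppose $H_t$ holds with $c=c_\gamma$. Fix a counter, with value $k$ in $\gamma$, and drop the index $i$. We first show
$$(u,v,w)=(a_{k+2},a_{k+1},a_k).\tag{5.1}$$
The ladder points above $c$ are $a_{k+2}$ and $a_0,\dots,a_k$. Since $c\le u<w$, the index of $w$ is at most $k$. Since $c\not\le v$, the index of $v$ is $k+1$ or at least $k+3$. Then $v\not\le w$ forces $v=a_{k+1}$ and $w=a_k$. Finally, $u<w$ forces $u=a_{k+2}$.

The sorts of $w_1,w_2$ now show that $t$ applies to $\gamma$. So $e_\gamma$ witnesses (T2).

If $H_t^+$ holds, then $\ell\ne\ell'$ forces $e=e_\gamma$ and $c'=c_{\gamma^+}$. The ladder points above $c'$ are those of ${\uparrow}a_{k+\delta+2}$. This gives (T4) and (T5).

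Let $\delta=1$. The ladder points incomparable with $v$ are $a_k$ and $a_{k+2}$, and only $a_k=w$ is above $c'$. This gives (T6). The point $a_{k+3}$ witnesses (T7). ∎

In any sorted poset, an *$i$-ladder for $k$* is a sequence $b_0,\dots,b_{k+2}$, with $b_0:\mathsf Z_i$ and all other terms of sort $\mathsf A_i$, such that
$$b_{j+2}\le b_j,\qquad b_j\not\le b_{j+2},\qquad b_{j+1}\not\le b_j$$
whenever the indices are in range. A point $c$ *represents* $\gamma=(\ell,n_1,n_2)$ if $c:\ell$ and, for each $i$, there is an $i$-ladder for $n_i$ with $c\le b_{n_i+2}$ and $c\not\le b_{n_i+1}$.

Let $\theta_\gamma$ say that no point represents $\gamma$. With the ladder points as variables, this is a tree clause with conclusion $\bot$.

**Lemma 5.2.** *In a sorted poset satisfying $\Theta$, if $\gamma$ is represented, then its state is not $\ell_{\rm halt}$ and $\gamma^+$ is represented. Hence $\theta_\gamma$ holds there for every halting $\gamma$.*

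*Proof.* Let $c$ represent $\gamma$. By (T1), some instruction $t$ applies to $\gamma$. For each counter, with value $k$ and ladder $b_0,\dots,b_{k+2}$, put $(u,v,w)=(b_{k+2},b_{k+1},b_k)$. Then $H_t$ holds. Clauses (T2) and (T3) give $e,c'$ such that $H_t^+$ holds. We check that $c'$ represents $\gamma^+$, one counter at a time.

*Case $\delta=0$.* By (T4), $c'\le b_{k+2}$. Since $b_{k+2}\not\le b_{k+1}$, (T5) gives $c'\not\le b_{k+1}$. Keep the ladder.

*Case $\delta=-1$.* Here $k\ge1$, so $b_k$ has sort $\mathsf A_i$. By (T4), $c'\le b_{k+1}$. Since $b_{k+1}\not\le b_k$, (T5) gives $c'\not\le b_k$. Remove the last point of the ladder.

*Case $\delta=1$.* We have $u\not\le v$ by the definition of ladder. Also $v\not\le u$, because $u\le w$ and $v\not\le w$. Since $w\not\le u$, clause (T6) with $x=u$ gives $c'\not\le u$. Let $y$ be given by (T7). Then $y\le v$. Moreover $v\not\le y$, because $y\le w$, and $y\not\le u$, because $c'\le y$. So $b_{k+3}=y$ extends the ladder, with $c'\le b_{k+3}$ and $c'\not\le b_{k+2}$. ∎

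Let $\mathsf L_\Theta$ be the intermediate logic axiomatized by $\{\mathrm{Ax}(\kappa_\theta):\theta\in\Theta\}$. Write $A_\gamma$ for $\mathrm{Ax}(\kappa_{\theta_\gamma})$.

**Theorem 5.3.** *The logic $\mathsf L_\Theta$ has finitely many analytic inductive axioms, and hence a proper display calculus. It is undecidable and lacks the finite model property.*

*Proof.* The first statement follows from Section 4.1 and Fact 2.4. We show that $A_\gamma\in\mathsf L_\Theta$ iff $\gamma$ halts.

By Lemma 5.1 and Proposition 4.6, $P^\sharp$ validates $\mathsf L_\Theta$. If $\gamma$ does not halt, then $c_\gamma$ represents it in $P$. So $A_\gamma$ fails on $P^\sharp$.

Conversely, let $A_\gamma\notin\mathsf L_\Theta$. By Kripke completeness, $\kappa_{\theta_\gamma}$ is realized in a frame $M$ of $\mathsf L_\Theta$. Let $h$ be the restriction of this realization to $\kappa$. By Lemmas 4.2 and 4.4, $M_h$ satisfies $\Theta$ and refutes $\theta_\gamma$. By Lemma 5.2, $\gamma$ does not halt.

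Finally, a finitely axiomatized logic with the finite model property would be decidable. ∎

**Remark 5.4.** The same construction gives an undecidable properly displayable extension of S4. Put $\tau_v^\Box=\Box(\Box p_v\to q_v\vee\bigvee_w\tau_w^\Box)$, and replace $\mathrm{Ax}(\pi)$ by the analytic inductive inequality
$$\bigwedge_{(I,J)}\Box\Big(\bigwedge_{v\in I}p_v\to\bigvee_{v\in J}\Box q_v\Big)\vdash\tau_o^\Box.$$
As in Lemma 4.2, now making $q_v$ false only at $h(v)$, this fails on a preorder iff $\pi$ is realized in it. That in turn holds iff $\pi$ is realized in its poset of clusters.

### 5.2 Proper displayability is undecidable

Take a fresh variable $p_*$. Obtain $B_\gamma$ from $A_\gamma$ by two changes:

- add the conjunct $\neg p_*\to q_{m_1}\vee q_{m_2}$ on the left;
- on the right, replace $p_{m_i}$ by $p_{m_i}\wedge\neg p_*$ for $i=1,2$.

Then $A_\gamma$ implies $B_\gamma$. Also, $B_\gamma$ is inductive. Take the two occurrences of $p_*$ on the right as critical: each lies under a single PIA node $+{\to}$, whose other argument is $\bot$. Let $\mathsf L_\gamma=\mathsf L_\Theta+B_\gamma$.

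**Theorem 5.5.** *If $\gamma$ halts, then $\mathsf L_\gamma$ has a finite analytic inductive axiomatization. Otherwise no set of analytic rules displays $\mathsf L_\gamma$. Hence it is undecidable whether finitely many inductive axioms define a properly displayable intermediate logic.*

*Proof.* If $\gamma$ halts, then $A_\gamma\in\mathsf L_\Theta$, and so $\mathsf L_\gamma=\mathsf L_\Theta$. Assume from now on that $\gamma$ does not halt.

We first show that $B_\gamma$ is valid on $P^\sharp$. As in Lemma 4.2, a refutation would give a realization $h$ of $\kappa_{\theta_\gamma}$ such that $h(d_0)$ forces the new conjunct, while $h(m_i)$ forces $\neg p_*$ and refutes $q_{m_i}$ for $i=1,2$. By Lemma 4.5, $h$ fixes $d_0$, $m_1$ and $m_2$. Then $\omega$ forces $\neg p_*$ and refutes $q_{m_1}\vee q_{m_2}$, a contradiction. Since $P^\sharp$ refutes $A_\gamma$, it follows that $A_\gamma\notin\mathsf L_\gamma$.

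Suppose that $\mathcal R$ displays $\mathsf L_\gamma$. By Fact 2.4, there is a realization $h$ of $\kappa_{\theta_\gamma}$ in a poset $M$ validating $\mathcal R$. Put
$$V=\{x\ge h(d_0):x\not\le h(m_1)\text{ or }x\not\le h(m_2)\},\qquad M'=V\cup\{h(d_0),h(d_1)\}.$$
Define $r:M\to M'$ by
$$r(x)=\begin{cases}x&\text{if }x\in V,\\ h(d_1)&\text{if }x\notin V\text{ and }x\ge h(d_1),\\ h(d_0)&\text{otherwise.}\end{cases}$$
The set $V$ is an upset above $h(d_0)$, and $h(d_0)<h(d_1)$. So $r$ is monotone and fixes $M'$. By Lemma 3.6, $M'$ validates $\mathcal R$, and hence $B_\gamma$.

Every node other than $d_0,d_1$ is mapped by $h$ into $V$:

- for $d_i$ with $i\ge2$, by the gap $(\{d_2\},\{m_1\})$;
- for teeth and nodes $x^m$, because their images have no common upper bound with at least one of $h(m_1),h(m_2)$;
- for nodes with a declared type, because that type omits $m_1$ or $m_2$.

So $h$ is also a realization in $M'$. Use the valuation from Lemma 4.2, and interpret $p_*$ as ${\uparrow}h(m_3)$. Then $h(m_1)$ and $h(m_2)$ force $\neg p_*$. The only points of $M'$ refuting $q_{m_1}\vee q_{m_2}$ are $h(d_0)$ and $h(d_1)$. Both lie below $h(m_3)$, so neither forces $\neg p_*$. Thus the new conjunct holds, and $B_\gamma$ fails at $h(d_0)$. This is a contradiction. ∎

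## 6 Conclusions

**Main contribution.** Analytic structural rules are characterized by one closure condition on varieties, uniformly in the signature. Whether a given logic is displayed by such rules is undecidable, and the rules themselves can define undecidable logics. Both phenomena occur over intuitionistic logic with no additional connective. There, passing from structural hypersequent rules to structural display rules loses both the finite model property and decidability.

**Scope.** The results concern calculi whose structural connectives correspond to the connectives of the logic and their residuals, as in [5, 13]. The non-displayability results make no claim about calculi with further connectives or types, or about the rules of [8]. We do not know whether faithfulness can be dropped from Theorem 3.8.

**Axioms and logics.** The algorithm of [13] computes rules from analytic inductive axioms, and [5] recovers the axioms from the rules. By Theorem 5.5, no terminating extension of this procedure can recognize all inductive axiomatizations of properly displayable logics. By Theorem 3.10, even an unbounded search for equivalent analytic inductive axioms is incomplete unless it passes to the fully residuated language.
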